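\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\length}{length}

\newcommand{\oo}{\mathfrak o}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\sm}[1]{\mathrm{Mod}^{\mathrm{sm}}_{#1}(A)}
\newcommand{\ladm}[1]{\mathrm{Mod}^{\mathrm{l.adm}}_{#1}(A)}

\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title[Effaceability of higher ordinary parts]
{A short proof of the effaceability of higher ordinary parts for $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

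\begin{document}
\maketitle

\section{Introduction}
\parindent0mm
\parskip5pt

Fix a finite extension $F$ of $\Q_p$, with integers $\oo$, uniformizer $\varpi$ and residue field $\Fq$. We put $G:=\GL_2(F)$ and $K:=\GL_2(\oo)$, and write $Z$ for the centre of $G$. All representations are on modules over a finite local Artinian $\Z_p$-algebra $A$, with residue field $k$. Those in which every vector has an open stabilizer are called \textit{smooth}, and form the category $\sm{G}$. A smooth representation is \textit{admissible} if each open subgroup fixes only finitely many vectors, and \textit{locally admissible} if each vector generates an admissible subrepresentation. The locally admissible representations form a full subcategory $\ladm{G}$. Given a smooth character $\zeta:Z\to A^\times$ and a closed subgroup $H$ of $G$, we write $\sm{H,\zeta}$ for the category of smooth $H$-representations on which $H\cap Z$ acts through $\zeta$, and we define $\ladm{G,\zeta}$ similarly.

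We take for granted the foundational properties of these categories \cite[\S2.2]{em1}, \cite[Prop.~2.1.1]{em2}. Quotients of admissible representations are admissible, so a finitely generated locally admissible representation is admissible. The category $\ladm{G}$ is abelian and has enough injectives; passing to $\zeta$-eigenspaces gives the same for $\ladm{G,\zeta}$.

Emerton and Pa\v{s}k\={u}nas \cite{EP} proved that injective objects of $\ladm{G}$ (resp.\ $\ladm{G,\zeta}$) remain injective in $\sm{K}$ (resp.\ $\sm{K,\zeta}$). They deduced that the functors $H^i\Ord_P$, $i\ge1$, are effaceable, as conjectured in \cite[Conj.~3.7.2]{em2}. The purpose of this note is to give a simpler proof of these results (Theorem~\ref{main} and Corollary~\ref{eff}).

The difficulty is to embed an admissible representation of $G$ into an admissible one that is injective over $K$. Since the work of Pa\v{s}k\={u}nas \cite{coeff,Pas} and Breuil--Pa\v{s}k\={u}nas \cite{bp}, such embeddings have been built by gluing injective envelopes along an amalgam. In \cite{EP} this is done for the subgroup $G^0$ of elements with unit determinant, and the envelopes are matched using the modular representation theory of $\GL_2(\Fq)$ and Galois descent. A direct limit argument, a localization over $A[\varpi^{\pm1}]$ and a step of index two then lead from $G^0$ to $G$. Kozio\l\ \cite[App.~A]{koz} later treated groups of semisimple rank at most one, with coefficients in a field. He too glues injective envelopes, for the subgroup generated by the parahoric subgroups, and then passes to the whole group. For general reductive groups, Hoff, Meier and Spie\ss\ \cite{hms} prove a variant of the conjecture in which $\Ord_P$ is derived on all smooth representations; that is a different statement.

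We keep the amalgam but dispense with the envelopes. We glue spaces of functions, which are matched by counting cosets, and we make the two embeddings of the given representation agree by one row operation (Lemma~\ref{shear}). This works on $G$ itself, for every $p$ and $A$, with or without a central character. It uses no socles and no representation theory of finite groups of Lie type. Taking a common multiple of two regular representations is an old device for amalgams of finite groups \cite[II.2.6]{trees}, and was used for mod $p$ representations by Herzig, Kozio\l\ and Vign\'eras \cite[\S5]{hkv}. The row operation is the one familiar from Schanuel's lemma. It replaces the fact, proved with envelopes in \cite[\S4]{Pas}, that two surjections from a finitely generated projective Iwasawa module onto the same module differ by an automorphism.

The proof occupies \S\ref{sec:inj} and \S\ref{sec:main}. On the way to their result, Emerton and Pa\v{s}k\={u}nas obtain a sharper embedding theorem for $G^0$, which does concern injective envelopes \cite[Thm.~3.4]{EP}. We do not need it, but we give a short proof in \S\ref{sec:env}, so that this statement is recovered as well.

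\section{Injectives}\label{sec:inj}

For the length of this section $G$ may be any $p$-adic analytic group. We fix a closed central subgroup $S$ and a smooth character $\chi:S\to A^\times$. For a closed subgroup $H$, the category $\sm{H,\chi}$ consists of the smooth $H$-representations on which $H\cap S$ acts through $\chi$.

Call a closed subgroup $H$ \textit{bounded} if it contains $S$ and $H/S$ is compact. For such an $H$ and an injective $A$-module $E$, put
$$C(H,E):=\{f:H\to E \text{ locally constant}\mid f(sh)=\chi(s)f(h)\ \text{for } s\in S,\ h\in H\},$$
with $H$ acting by right translation. Since $H/S$ is compact, this is an object of $\sm{H,\chi}$, and it is admissible if $E$ is finite. If $U$ is in $\sm{H,\chi}$ and $\lambda:U\to E$ is $A$-linear, we define an $H$-equivariant map
$$\lambda_H:U\to C(H,E),\qquad \lambda_H(u)(h):=\lambda(hu).$$
The first two lemmas are standard.

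\begin{lemma}\label{cofree}
Let $H$ be a bounded subgroup.
\begin{enumerate}
\item[(i)] The map $\lambda\mapsto\lambda_H$ is a bijection $\Hom_A(U,E)\to\Hom_H(U,C(H,E))$. In particular, $C(H,E)$ is injective in $\sm{H,\chi}$.
\item[(ii)] If $B\subset H$ is a bounded subgroup of finite index $d$, there is a $B$-equivariant isomorphism $C(H,E)\cong C(B,E)^d$ whose first coordinate is $f\mapsto f|_B$.
\item[(iii)] If $L\subset H$ is a compact subgroup, then $C(H,E)$ is injective in $\sm{L,\chi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse in (i) is composition with evaluation at $1$, and $\Hom_A(-,E)$ is exact. For (ii), choose representatives $h_1=1,h_2,\dots,h_d$ of $H/B$ and send $f$ to the functions $b\mapsto f(h_ib)$.

For (iii) we do the same with a continuous family of representatives. The quotient of a profinite group by a closed subgroup admits a continuous section \cite[I.1.2, Prop.~1]{cg}. The compact space $X:=H/LS$ is a finite disjoint union of open sets of this form, namely the orbits of a compact open subgroup of $H$. Hence $H\to X$ has a continuous section, and $H\cong X\times LS$ as a right $LS$-space. This gives $C(H,E)\cong C(LS,E')$, where $E'$ is the module of locally constant functions $X\to E$. As $E'$ is a filtered union of finite powers of $E$ and $A$ is Noetherian, $E'$ is injective. Now apply (i), noting that restriction identifies $\sm{LS,\chi}$ with $\sm{L,\chi}$.
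\end{proof}

\begin{lemma}\label{embed}
If $H$ is bounded, every admissible object $U$ of $\sm{H,\chi}$ embeds into $C(H,E)$ for some finite injective $A$-module $E$.
\end{lemma}

\begin{proof}
Choose an open pro-$p$ subgroup $Q$ of $H$. The finite module $U^Q$ embeds into a finite power $E$ of the injective $A$-module $\Hom_\Z(A,\Q/\Z)$. Extend this embedding to an $A$-linear map $\lambda:U\to E$. The kernel of $\lambda_H$ is a smooth representation of $Q$ with no nonzero fixed vector. Since $Q$ is pro-$p$ and $p$ is nilpotent in $A$, this kernel is zero.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{shear}
Let $B\subset H$ be bounded subgroups with $d:=[H:B]$ finite, and let $m$ be a positive multiple of $d$. Let $U$ be an object of $\sm{H,\chi}$ and let $j:U\hookrightarrow J:=C(B,E)$ be a $B$-equivariant injection. Then the action of $B$ on $J^m$ extends to an action of $H$ such that $J^m\cong C(H,E)^{m/d}$ and
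$$(j,0,\dots,0):U\to J^m$$
is $H$-equivariant.
\end{lemma}

\begin{proof}
Write $j=\lambda_B$, and consider the $H$-equivariant map
$$(\lambda_H,0,\dots,0):U\to C(H,E)^{m/d}.$$
Lemma~\ref{cofree}(ii) identifies the target with $J\oplus J^{m-1}$ as a $B$-representation, and the map then takes the form $(j,j')$ for some $j'\in\Hom_B(U,J^{m-1})$. Since $j$ is an injection and $J^{m-1}$ is an injective object, we have $j'=a\circ j$ for some $a\in\Hom_B(J,J^{m-1})$. The $B$-equivariant automorphism
$$(x,y)\mapsto(x,\,y-a(x))$$
of $J\oplus J^{m-1}$ carries $(j,j')$ to $(j,0)$. Conjugate the action of $H$ by this automorphism.
\end{proof}

\begin{prop}\label{glue}
Suppose that $G$ is the amalgam $H_1*_BH_2$ of two bounded open subgroups along $B=H_1\cap H_2$. Then every admissible object $U$ of $\sm{G,\chi}$ embeds into an admissible object $\Omega$ of $\sm{G,\chi}$ that is injective in $\sm{L,\chi}$ for every compact subgroup $L$ of $H_1$ or $H_2$.
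\end{prop}

\begin{proof}
Lemma~\ref{embed} gives a $B$-equivariant injection $j:U\hookrightarrow J=C(B,E)$ with $E$ finite. Put $m:=[H_1:B][H_2:B]$ and $\Omega:=J^m$. By Lemma~\ref{shear}, the action of $B$ on $\Omega$ extends to $H_1$ and to $H_2$, and the same injection $(j,0,\dots,0)$ is equivariant for both. The two actions combine to an action of the amalgam $G$, for which this injection is equivariant. Smoothness, admissibility and the action of $S$ can be checked on the open subgroup $B$, which has not been disturbed. Finally, $\Omega|_{H_i}$ is a finite power of $C(H_i,E)$, so Lemma~\ref{cofree}(iii) applies.
\end{proof}

We shall test injectivity by the following form of Baer's criterion.

\begin{lemma}\label{baer}
Let $L$ be a compact subgroup of $G$. An object $V$ of $\sm{L,\chi}$ is injective provided that, for every inclusion $W\subset W'$ of finite objects, every morphism $W\to V$ extends to $W'$.
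\end{lemma}

\begin{proof}
Let $Y$ be any object. By Zorn's lemma, a morphism to $V$ from a subobject of $Y$ has a maximal extension $f:X\to V$, with $X\subset Y$. For $y\in Y$ the subobject $W':=A[L]y$ is finite, so $f|_{X\cap W'}$ extends to $W'$, and therefore $f$ extends to $X+W'$. Maximality forces $y\in X$.
\end{proof}

\section{Main result}\label{sec:main}

We return to $G=\GL_2(F)$. Let $I\subset K$ be the subgroup of matrices that are upper triangular modulo $\varpi$, and let $\Pi:=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. This element normalizes $I$, and $\Pi^2=\varpi\in Z$.

A group that acts on a tree without inversions, with a segment as fundamental domain, is the amalgam of the two vertex stabilizers along the edge stabilizer \cite[I.4.1, Thm.~6]{trees}. For the action of $G$ on the barycentric subdivision of its Bruhat--Tits tree \cite[II.1]{trees}, this gives
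$$G=KZ*_{IZ}\langle I,\Pi\rangle .$$
The three subgroups are open, contain $Z$, and are compact modulo $Z$. Thus Proposition~\ref{glue} applies whenever $Z/S$ is compact.

\begin{thm}\label{main}
Let $L$ be a compact subgroup of $G$, for instance $L=K$. If $V$ is injective in $\ladm{G}$ {\em(}resp.\ $\ladm{G,\zeta}${\em)}, then $V$ is injective in $\sm{L}$ {\em(}resp.\ $\sm{L,\zeta}${\em)}.
\end{thm}

\begin{proof}
Since $L$ stabilizes a lattice in $F^2$, we may conjugate and assume that $L\subset K$. Let $W\subset W'$ be finite objects of $\sm{L}$ (resp.\ $\sm{L,\zeta}$) and let $f:W\to V$ be a morphism. By Lemma~\ref{baer} it is enough to extend $f$ to $W'$. The $G$-subrepresentation $U\subset V$ generated by $f(W)$ is admissible.

In the case with central character, take $(S,\chi):=(Z,\zeta)$. In the other case, choose an open subgroup $Q$ fixing $f(W)$. The central element $\varpi$ permutes the finite set $U^Q$, so some power $\varpi^n$ with $n\ge1$ fixes $f(W)$, and hence fixes $U$. Take $(S,\chi):=(\varpi^{n\Z},1)$, and note that $L\cap S=1$. In both cases $Z/S$ is compact, $U$ lies in $\sm{G,\chi}$, and $\sm{L,\chi}$ is the category of $L$-representations in the statement.

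Let $U\subset\Omega$ be the embedding given by Proposition~\ref{glue}. As $\Omega$ is injective in $\sm{L,\chi}$, the map $f:W\to U$ extends to an $L$-equivariant map $W'\to\Omega$. As $\Omega$ lies in $\ladm{G}$ (resp.\ $\ladm{G,\zeta}$), where $V$ is injective, the inclusion $U\subset V$ extends to a $G$-equivariant map $\Omega\to V$. The composite $W'\to\Omega\to V$ extends $f$.
\end{proof}

Let $P=MN$ be a parabolic subgroup of $G$, and let $N_0$ be a compact open subgroup of its unipotent radical $N$. Emerton's $\delta$-functor $H^\bullet\Ord_P$ extends the functor $\Ord_P$ of ordinary parts. It is given by
$$H^i\Ord_P(V):=\Hom_{A[Z_M^+]}\bigl(A[Z_M],H^i(N_0,V)\bigr)_{Z_M\text{-finite}},$$
where $Z_M$ is the centre of $M$ and $Z_M^+$ consists of those $z\in Z_M$ with $zN_0z^{-1}\subset N_0$ \cite[Def.~3.3.1]{em2}.

\begin{cor}\label{eff}
If $V$ is injective in $\ladm{G}$ or in $\ladm{G,\zeta}$, then $V$ is injective in $\sm{N_0}$, and $H^i\Ord_P(V)=0$ for $i\ge1$. Consequently, on either category the functors $H^i\Ord_P$ are effaceable for $i\geq 1$, and are the right derived functors of $\Ord_P$.
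\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $L=N_0$, which meets $Z$ trivially. It follows that $H^i(N_0,V)=0$ for $i\ge1$, and so $H^i\Ord_P(V)=0$. For the last assertion, both categories have enough injectives, and an effaceable $\delta$-functor is universal.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} uses two features of $G$. It is an amalgam of two open subgroups that contain the centre and are compact modulo the centre, with every compact subgroup conjugate into one of them. Also, its centre has a discrete cocompact subgroup $\Lambda\cong\Z^r$, here $\varpi^\Z$. With $\varpi^{n\Z}$ replaced by $\{z^n\mid z\in\Lambda\}$, the same proof therefore applies to the subgroups of $G$ on which the determinant has valuation zero, or even valuation. Using the Bruhat--Tits tree, it also applies to the $F$-points of any connected reductive group of semisimple $F$-rank one; compare \cite[App.~A]{koz}.
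\end{remark}

\section{Injective envelopes}\label{sec:env}

Nothing in this section is used above. Put $G^0:=\{g\in G\mid\det g\in\oo^\times\}$. If $V$ is a representation of a subgroup $H$ of $G$, let $V^\Pi$ be the representation of $H^\Pi:=\Pi H\Pi^{-1}$ on the same module in which $g$ acts as $\Pi^{-1}g\Pi$. The action of $G^0$ on the tree gives $G^0=K*_IK^\Pi$ \cite[II.1.4]{trees}. We use the notation of \S\ref{sec:inj} with $S=1$ or $S=Z\cap K$, which covers the statements without and with central character.

The strategy here is that of \cite[Thm.~9.8]{bp} and \cite{EP}. What is shorter is the comparison of socles. It is deduced in \cite[Lem.~3.3]{EP} from the description of injective envelopes in \cite{coeff}, and we obtain it from Mackey's formula.

\begin{lemma}\label{socle}
If $J$ is an admissible object of $\sm{K,\chi}$ that is injective in $\sm{I,\chi}$, then $\soc_IJ$ and $\soc_IJ^\Pi$ are finite and isomorphic.
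\end{lemma}

\begin{proof}
Let $\bar B\supset\bar T\supset\bar Z$ be the upper triangular, diagonal and scalar subgroups of $\GL_2(\Fq)$. The kernel of $I\to\bar B\to\bar T$ is an open pro-$p$ group, so every simple object of $\sm{I,\chi}$ is inflated from a simple $k[\bar T]$-module. Hence the socles are finite. The function $h(W):=\length_A\Hom_I(W,J)$ on finite objects of $\sm{I,\chi}$ is additive in exact sequences, and it suffices to show that $h(\sigma)=h(\sigma^\Pi)$ for each simple $\sigma$.

Let $D\subset I$ be the preimage of $\bar T\subset\bar B$. The composition factors of $\Ind_D^I\sigma=\Ind_{\bar T}^{\bar B}\sigma$ can be read off from its restriction to $\bar T$. There are two $\bar T$-orbits on $\bar B/\bar T$, with stabilizers $\bar T$ and $\bar Z$, so this restriction is $\sigma\oplus\tau$, where $\tau:=\Ind_{\bar Z}^{\bar T}(\sigma|_{\bar Z})$. Inflating $\tau$ to $I$ and using Frobenius reciprocity, we find
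$$h(\sigma)=\length_A\Hom_D(\sigma,J)-h(\tau).$$
Neither term on the right changes when $\sigma$ is replaced by $\sigma^\Pi$. Indeed, conjugation by $\Pi$ induces on $\bar T$ the exchange of the diagonal entries. This fixes $\bar Z$, and it is also induced by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in K$, which normalizes $D$ and acts on $J$.
\end{proof}

\begin{thm}
Let $V$ be an admissible object of $\sm{G^0,\chi}$ with $V\cong V^\Pi$, and let $\iota:V\hookrightarrow J$ be an injective envelope of $V|_K$ in $\sm{K,\chi}$. Then $J$ is admissible, and the action of $K$ on $J$ extends to an action of $G^0$ for which $\iota$ is equivariant.
\end{thm}

\begin{proof}
By Lemma~\ref{embed}, $V|_K$ embeds into $C(K,E)$ with $E$ finite, so its envelope $J$ is a direct summand of $C(K,E)$. Thus $J$ is admissible, and by Lemma~\ref{cofree} both $J$ and $J^\Pi$ are injective in $\sm{I,\chi}$. Let $\iota'$ be the $K^\Pi$-equivariant injection $V\cong V^\Pi\hookrightarrow J^\Pi$ induced by $\iota$.

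By Lemma~\ref{socle} and semisimplicity, the restriction of $\iota'\circ\iota^{-1}$ to $\iota(V)\cap\soc_IJ$ extends to an isomorphism $\soc_IJ\cong\soc_IJ^\Pi$. Together with $\iota'\circ\iota^{-1}$ this defines a map on $\iota(V)+\soc_IJ$, which extends to an $I$-equivariant map $\theta:J\to J^\Pi$ with $\theta\circ\iota=\iota'$. Being injective on the socle, $\theta$ is injective. Its image is then a direct summand containing the socle, so $\theta$ is an isomorphism.

Pull back the action of $K^\Pi$ along $\theta$. The result agrees on $I$ with the given action of $K$, and $\iota$ is equivariant for both. These actions combine to the required action of $G^0=K*_IK^\Pi$.
\end{proof}

\end{document}
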